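\documentclass[a4paper,onecolumn,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Which Lorentz Transformations Can an Unstable Quantum Field Keep?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scalar field linearised about a maximum of its potential has a causal, Poincar\'e-invariant commutator. It has been argued that the resulting quantum theory need not be Lorentz-invariant in Wigner's sense. We prove that it cannot be, in any superselection sector. In no regular irreducible or factor representation of the commutation relations are two boosts along different axes both unitarily implemented. No Fock structure, vacuum or bound on the field is assumed. The implemented Lorentz transformations must preserve a rest frame, a null direction, or a pair of null directions. This list is exact: we realise each of the three groups, together with all translations, in an irreducible representation. Finally, if the sector contains a state whose field is small along a simultaneity hyperplane, only the Euclidean motions of that hyperplane can be implemented.
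\end{abstract}

\maketitle

\section{Introduction}

A real scalar field in the potential $\lambda(\varphi^2-v^2)^2/4$, prepared near the maximum $\varphi=0$, obeys to first order the tachyon equation\footnote{The signature is $(-,+,+,+)$ and $c=\hbar=1$. We write $x^2=x\cdot x$ for the Minkowski square and $|x|$ for the Euclidean norm.}
\begin{equation}\label{tach}
\partial_\mu\partial^\mu\varphi=-m^2\varphi\,,\qquad m^2=\lambda v^2>0\,.
\end{equation}
This equation is causal \cite{AKS}, and its quantum version describes the first stage of spontaneous symmetry breaking \cite{Felder}. Its canonical commutator is Poincar\'e-invariant. Wigner's notion of invariance asks for more, namely for unitary operators that carry out the Lorentz transformations on the Hilbert space. Do such operators exist?

The early quantizations of \eqref{tach} discarded the growing modes, and with them the causal commutator \cite{Feinberg}. Schroer and Swieca kept these modes, at the price of losing either the vacuum or the positivity of the metric \cite{Schroer}. Lima constructed Fock representations of unstable fields on static spacetimes, where boosts are not considered \cite{Lima}. More recently, a covariant theory on a doubled Fock space was proposed \cite{Paczos}, and Jod{\l}owski objected that its field does not satisfy the canonical commutation relations \cite{Jod1}. His own causal construction has an indefinite metric, and leaves the implementation of finite boosts open \cite{Jod2}. These works examine particular representations. A field has infinitely many inequivalent ones, so a failure in some of them does not settle the question.

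The closest work is that of Gavassino \cite{Gav}, who argued that Lorentz invariance should not be expected. He introduces, in the non-linear theory, a projector $\mathcal{Q}$ onto the states for which \eqref{tach} is a good approximation at $t=0$. Relativity of simultaneity then gives a state in the range of $\mathcal{Q}$ that a boost moves almost entirely out of it. The projector is postulated, and the argument leaves open whether the linear theory, taken by itself, can carry a unitary representation of the Lorentz group.

Here we answer that question. Section \ref{nogo} proves that no superselection sector of the linear theory is Lorentz-invariant, and lists the subgroups that may survive (Theorem \ref{T1}). Section \ref{converse} shows that all of them do survive in suitable sectors (Theorem \ref{T2}). Section \ref{small} derives the preferred hyperplane of \cite{Gav} within the linear theory (Theorem \ref{T3}).

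Observables at infinity are known to break Lorentz symmetry in the charged sectors of electrodynamics \cite{QED} and in thermal states \cite{thermal}. We also use such observables. The new point is that the instability produces them in \emph{every} regular representation, however the field behaves at large distances.

\section{No sector of the tachyon field is Lorentz-invariant}\label{nogo}

Subsection \ref{setting} states the result. Subsection \ref{geo} estimates the commutator along a free group of Poincar\'e transformations, and subsection \ref{alg} turns the estimate into an operator proof.

\subsection{Setting and statement}\label{setting}

Let $\cP$ be the proper orthochronous Poincar\'e group. An element $g=(\Lambda,a)$ acts on real test functions $f\in C_c^\infty(\mathbb{R}^4)$ by $gf=f\circ g^{-1}$. We call $f$ a \emph{bump} if $f\geq0$ and $\int f=1$. The retarded Green function of \eqref{tach} is (see e.g.\ \cite{Jod2})
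\begin{equation}\label{green}
G(x)=\theta(x^0)\bigg[\frac{\delta(x^2)}{2\pi}+\theta(-x^2)\,\frac{m\,I_1(m\tau)}{4\pi\tau}\bigg],\qquad \tau=\sqrt{-x^2}\,.
\end{equation}
It is non-negative, and the Bessel term satisfies
\begin{equation}\label{bessel}
c_0\,e^{m\tau/2}\leq \frac{m\,I_1(m\tau)}{4\pi\tau}\leq c_1\,e^{m\tau}\qquad(\tau>0)
\end{equation}
for some $c_0,c_1>0$. Put $u_f(x)=\int[G(x-y)-G(y-x)]f(y)\,d^4y$. Every smooth solution with compactly supported Cauchy data has this form. The canonical commutator is
\begin{equation}
[\varphi(f),\varphi(h)]=i\sigma(f,h)\,,\qquad \sigma(f,h)=\int u_f\,h\,d^4x\,.
\end{equation}

The Weyl algebra $\cA$ is the $C^*$-algebra generated by unitaries $W(f)$ with $W(f)W(h)=e^{-i\sigma(f,h)/2}W(f+h)$, and $W(f)=1$ if $u_f=0$. The group $\cP$ acts on it by $\alpha_gW(f)=W(gf)$. We write $\cA(O)$ for the subalgebra generated by test functions supported in $O$.

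A representation $\pi$ of $\cA$ on a Hilbert space $\cH$ is \emph{regular} if $t\mapsto\pi(W(tf))$ is strongly continuous for each $f$. This says that the smeared fields exist as self-adjoint operators, with $\pi(W(f))=e^{i\varphi(f)}$. It is a \emph{factor representation} if the von Neumann algebra $\cM=\pi(\cA)''$ has trivial centre. This is what we mean by a single superselection sector, and it includes all irreducible representations. We say that $g\in\cP$ is \emph{implemented} if some unitary $U_g$ satisfies
\begin{equation}
U_g\,\pi(A)\,U_g^*=\pi(\alpha_gA)\qquad\text{for all }A\in\cA\,.
\end{equation}
The implemented elements form a group $\cP_\pi$, which acts on $\cM$. We require neither continuity nor a group law of the $U_g$.

Call a subgroup of $\cP$ \emph{elementary} if its Lorentz parts all preserve one timelike vector, or one null direction, or one unordered pair of null directions.

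\begin{theorem}\label{T1}
In every regular factor representation $\pi$ of $\cA$, the group $\cP_\pi$ is elementary. In particular, two non-trivial boosts along different axes are never both implemented. More generally, in any regular representation, a subgroup of $\cP_\pi$ that preserves a normal state on the centre of $\cM$ is elementary.
\end{theorem}

We will need the uncertainty principle in the following standard form.

\begin{lemma}\label{unc}
If the self-adjoint operators $Q,P$ satisfy $[Q,P]=i\kappa\neq0$ in Weyl form, then
\[
\big\|1_{[-q,q]}(Q)\,1_{[-p,p]}(P)\big\|^2\leq\frac{2qp}{\pi|\kappa|}\,.
\]
\end{lemma}
\begin{proof}
By the Stone--von Neumann theorem, the pair is a multiple of the Schr\"odinger pair. For that pair, the right-hand side is the squared Hilbert--Schmidt norm of the product.
\end{proof}

\subsection{Geometric argument}\label{geo}

The picture behind the proof is as follows. Give copies of one measuring device to many observers, labelled by a free group $\Gamma$ of Poincar\'e transformations. A strongly boosted device lies along the light cone, at a large proper time from a fixed region in the past. By \eqref{bessel} and the uncertainty principle, its reading must be enormous. Favouring the observers with smaller readings then gives a probability distribution on $\Gamma$. In a suitable limit no local operation can change this distribution, so it is the same throughout a sector. If $\Gamma$ were implemented, the distribution would be $\Gamma$-invariant, which is impossible for a free group.

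A Lorentz transformation is \emph{loxodromic} if it is conjugate to a non-trivial boost times a rotation about the boost axis. It has exactly two null eigendirections. A non-elementary group of Lorentz transformations contains two loxodromic elements with no common null eigendirection. This is Theorem 5.1.3 of \cite{Beardon}, with the classification of elementary groups in the same section, read through the action on the celestial sphere.

\begin{lemma}\label{growth}
Every non-elementary subgroup of $\cP$ contains a free group $\Gamma$ on two generators for which there is a bump $f$ with the following property. For every test function $k$, there are a test function $h$, a constant $c>0$ and numbers $r_\gamma\geq\exp(2^{|\gamma|/2})$ such that
\begin{equation}\label{key}
|\sigma(k,\gamma f)|\leq r_\gamma\,,\qquad \sigma(h,\gamma f)\geq c\,r_\gamma^2\qquad\text{for all }\gamma\in\Gamma\,.
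\end{equation}
Here $|\gamma|$ is the word length.
\end{lemma}

\begin{proof}
\emph{The group.} We use the classical ping-pong construction. Choose $g_1,g_2$ whose Lorentz parts are loxodromic with no common null eigendirection. For $s\in\{g_1^{\pm1},g_2^{\pm1}\}$, let $n_s$ be the expanding null eigenvector of the Lorentz part $\Lambda_s$, with $n_s^0=1$ and eigenvalue $e^{\eta_s}>1$. Uniformly in $N\geq0$,
\[
\Lambda_s^Nx=e^{N\eta_s}\ell_s(x)\,n_s+O(|x|)\,,\qquad \ell_s(x)=\frac{x\cdot n_{s^{-1}}}{n_s\cdot n_{s^{-1}}}\,.
\]
Add a fifth label $0$, with $n_0=(1,0,0,0)$. Then $\ell_s(n_{s'})>0$ for every label $s'\neq s^{-1}$. Consider the five truncated cones
\[
C_{s}=\{x:\ x^0>M,\ |x/x^0-n_s|<\delta\}\,,\qquad M\geq1\,.
\]
Take $\delta$ so small that they are disjoint, and that $\ell_s(x)/x^0$ has a positive lower bound on $C_{s'}$ for $s'\neq s^{-1}$. Next take $N$ large. Finally, take $M$ so large that the translation parts of the four maps $s^N$ are negligible. We obtain
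\begin{equation}\label{pp}
s^Nx\in C_s\quad\text{and}\quad (s^Nx)^0\geq2x^0\qquad\text{for }x\in C_{s'},\ s'\neq s^{-1}.
\end{equation}
Let $\Gamma$ be generated by $g_1^N$ and $g_2^N$. A non-empty reduced word maps $C_0$ into one of the other cones, so $\Gamma$ is free on these generators. Let $f$ be a bump supported in $C_0$.

\emph{The orbit stays near the light cone.} Take $x_0\in\operatorname{supp}f$, and let $x_1,\dots,x_n=\gamma x_0$ be its images as the letters of a reduced word $\gamma$ act in turn. By \eqref{pp}, the time coordinate at least doubles at each step. A letter $(\Lambda,a)$ changes the Minkowski square by $2a\cdot\Lambda x_j+a^2$, which is bounded by a fixed multiple of $x_j^0$. Also $\sum_{j<n}x_j^0\leq x_n^0$. Hence there is a constant $C$ such that
\begin{equation}\label{collar}
(\gamma x)^0\geq2^{|\gamma|}\,,\qquad \gamma x\in\mathcal{N}:=\{y:\ y^0\geq1,\ |y^2|\leq Cy^0\}
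\end{equation}
for all $\gamma\in\Gamma$ and $x\in\operatorname{supp}f$.

\emph{Solutions on $\mathcal{N}$.} On $\mathcal{N}$, the norm $|y|$ is bounded by a multiple of $y^0$. So for each $R$ there is a constant $C_R$ with
\begin{equation}\label{CR}
|(y-z)^2|\leq C_R\,y^0\qquad(y\in\mathcal{N},\ |z|\leq R)\,.
\end{equation}
The delta term in \eqref{green} contributes to $u_k$ a solution of the massless wave equation with compactly supported data, which is bounded. By \eqref{bessel} and \eqref{CR}, there is therefore $b\geq1$ such that
\begin{equation}\label{up}
|u_k(y)|\leq b\,e^{b\sqrt{y^0}}\qquad(y\in\mathcal{N})\,.
\end{equation}
Now let $h$ be a bump supported on points $z-Tn_0$ with $|z|\leq1$. If $T\geq\max(C_1,2)$, with $C_1$ from \eqref{CR}, then for $y\in\mathcal{N}$
\[
-(y-z+Tn_0)^2=-(y-z)^2+2T(y^0-z^0)+T^2\geq Ty^0\,.
\]
Thus $y$ lies in the timelike future of all of $\operatorname{supp}h$, at proper time at least $\sqrt{Ty^0}$. Choosing also $m\sqrt{T}\geq4b$, we get from \eqref{bessel}
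\begin{equation}\label{down}
u_h(y)\geq c_0\,e^{2b\sqrt{y^0}}\qquad(y\in\mathcal{N})\,.
\end{equation}

Set $r_\gamma=b\int f(x)\,e^{b\sqrt{(\gamma x)^0}}\,d^4x$. Then $r_\gamma\geq\exp(2^{|\gamma|/2})$ by \eqref{collar}. Since $\sigma(k,\gamma f)=\int f(x)\,u_k(\gamma x)\,d^4x$, the first inequality in \eqref{key} follows from \eqref{up}. The second follows from \eqref{down} and the Cauchy--Schwarz inequality, with $c=c_0/b^2$.
\end{proof}

There are at most $4^n$ words of length $n$, so
\begin{equation}\label{sum}
\sum_{\gamma\in\Gamma}r_\gamma^{-\beta}<\infty\qquad\text{for every }\beta>0\,.
\end{equation}

\subsection{Algebraic argument}\label{alg}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that a non-elementary subgroup of $\cP_\pi$ preserves a normal state $\omega$ on the centre $\mathcal{Z}$ of $\cM$. In a factor representation $\mathcal{Z}=\mathbb{C}1$, and the condition on $\omega$ is automatic. Take $\Gamma$ and $f$ from Lemma \ref{growth}.

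\emph{Step 1: commuting readings.} Let a bar denote the conjugate Hilbert space and operators. On $\cH\otimes\overline{\cH}$ define
\[
Y(k)=\pi(W(k))\otimes1\,,\qquad V(k)=\pi(W(k))\otimes\overline{\pi(W(k))}\,.
\]
These unitaries generate $\widehat{\cM}=\cM\,\bar\otimes\,\overline{\cM}$, whose centre is $\mathcal{Z}\,\bar\otimes\,\overline{\mathcal{Z}}$ \cite[Sec.~IV.5]{Takesaki}. The Weyl phases cancel in $V$, so that
\begin{equation}\label{YV}
V(k)V(k')=V(k+k')\,,\qquad Y(k)V(k')Y(k)^*=e^{-i\sigma(k,k')}V(k')\,.
\end{equation}
Let $X_\gamma$ be the generator of $t\mapsto V(t\gamma f)$. The countable commuting family $X=(X_\gamma)$ has a joint spectral measure on $\mathbb{R}^\Gamma$, to which ``almost surely'' will refer. For a bounded Borel function $F$, the operator $F(X)$ belongs to $\widehat{\cM}$ and commutes with every $V(k)$. Moreover,
\begin{equation}\label{shift}
Y(k)F(X)Y(k)^*=F(X-d)\,,\qquad d_\gamma=\sigma(k,\gamma f)\,.
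\end{equation}
The automorphism $\hat\alpha_\gamma=\operatorname{Ad}(U_\gamma\otimes\overline{U_\gamma})$ sends $X_{\gamma'}$ to $X_{\gamma\gamma'}$.

\emph{Step 2: the readings are large.} Fix $k$, and take $h$, $c$, $r_\gamma$ from Lemma \ref{growth}. By \eqref{YV}, the operators $X_\gamma$ and $P=\varphi(h)\otimes1$ form a Weyl pair with $|\kappa|\geq cr_\gamma^2$. For a unit vector $\Psi$ in the range of $1_{[-p,p]}(P)$, Lemma \ref{unc} gives
\[
\operatorname{Prob}_\Psi\big(|X_\gamma|\leq2r_\gamma\big)\leq\frac{4p}{\pi c\,r_\gamma}\,.
\]
This is summable by \eqref{sum}. As $p$ varies, such vectors span a dense subspace. The Borel--Cantelli lemma therefore shows that, almost surely,
\begin{equation}\label{large}
|X_\gamma|>2r_\gamma\geq2|d_\gamma|\qquad\text{for all but finitely many }\gamma\,.
\end{equation}

\emph{Step 3: a distribution of frames.} Let $\Omega$ be the $\Gamma$-invariant Borel set of those $x\in\mathbb{R}^\Gamma$ for which $\sum_\gamma(1+|x_\gamma|)^{-\beta}$ converges for all $\beta>0$. It has full measure, by \eqref{sum} and \eqref{large}. Following the pattern of Patterson's measures \cite{Patterson}, define on $\Omega$
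\begin{equation}
p_\beta(x)_\gamma=\frac{(1+|x_\gamma|)^{-\beta}}{\sum_{\gamma'}(1+|x_{\gamma'}|)^{-\beta}}\,,\qquad
\Theta_\beta(D)=\sum_{\gamma\in D}p_\beta(X)_\gamma\quad(D\subset\Gamma)\,.
\end{equation}
The operators $\Theta_\beta(D)$ are positive and additive in $D$, and they satisfy
\begin{equation}\label{equi}
\Theta_\beta(\Gamma)=1\,,\qquad\hat\alpha_\gamma\,\Theta_\beta(D)=\Theta_\beta(\gamma D)\,.
\end{equation}

\emph{Step 4: the distribution is superselected.} If $x$ satisfies \eqref{large}, the ratios $(1+|x_\gamma-d_\gamma|)/(1+|x_\gamma|)$ lie in $[1/2,3/2]$, with finitely many exceptions. Hence they all lie in $[1/L,L]$ for some finite $L=L(x)$. It follows that $x-d\in\Omega$, and that
\[
\sum_\gamma\big|p_\beta(x-d)_\gamma-p_\beta(x)_\gamma\big|\leq L^{2\beta}-1\longrightarrow0\qquad(\beta\to0)\,.
\]
By \eqref{shift} and dominated convergence, $Y(k)\Theta_\beta(D)Y(k)^*-\Theta_\beta(D)\to0$ strongly. This holds for every $k$, and $\Theta_\beta$ does not depend on $k$.

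Let $\Theta(D)$ be the weak limit of $\Theta_{1/n}(D)$ along a fixed free ultrafilter. It belongs to $\widehat{\cM}$ and commutes with all $Y(k)$ and $V(k)$, so it is central. Positivity, finite additivity and \eqref{equi} pass to the limit.

\emph{Step 5: contradiction.} The formula $\nu(D)=(\omega\otimes\bar\omega)(\Theta(D))$ defines a left-invariant, finitely additive probability on all subsets of $\Gamma$. For each of the four letters $w$, let $D_w$ be the set of reduced words beginning with $w$. Then $\Gamma$ is the disjoint union of $D_w$ and $wD_{w^{-1}}$, so $\nu(D_w)+\nu(D_{w^{-1}})=1$. The four disjoint sets $D_w$ thus have total probability $2$, which is absurd.

Finally, two boosts along different axes have four distinct null eigendirections, so they generate a non-elementary group.
\end{proof}

Three remarks on the scope of the theorem:
\begin{itemize}
\item We have not assumed that $\pi$ is quasifree, that $\cH$ is separable, or that translations are implemented.
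\item Regularity cannot be dropped. The tracial state, which vanishes on every $W(f)\neq1$, is Poincar\'e-invariant and factorial, but it admits no field operators.
\item Additional fields that commute with $\varphi$ do not help. The centre of $\pi(\cA)''$ commutes with them, so a factor representation of the whole theory restricts to one of $\cA$. The theorem therefore covers every free theory of scalars whose mass matrix has a negative eigenvalue.
\end{itemize}

\section{Every remaining group can be realised}\label{converse}

Up to conjugation, every elementary group lies in one of
\begin{equation}\label{three}
\mathbb{R}^4\rtimes SO(3)\,,\qquad \mathbb{R}^4\rtimes SIM(2)\,,\qquad \mathbb{R}^4\rtimes\big[(SO^+(1,1)\times SO(2))\rtimes\mathbb{Z}_2\big]\,.
\end{equation}
The second is the group of very special relativity \cite{VSR}. The first is a compact extension of an abelian group and the other two are solvable, so all three are amenable. For a locally compact group $H$, amenability is equivalent to Reiter's condition \cite[App.~G]{BHV}: for every compact $K\subset H$ and $\epsilon>0$, there is $\chi\in C_c(H)$ with
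\begin{equation}\label{reiter}
\|\chi\|_2=1\,,\qquad\|\chi(g^{-1}\,\cdot\,)-\chi\|_2\leq\epsilon\quad(g\in K)\,.
\end{equation}
Norms and integrals on $H$ refer to left Haar measure.

Fix a pure quasifree Hadamard state, with irreducible representation $(\pi_0,\cH_0)$. Such a state is obtained by the usual deformation argument \cite{FNW}: start from the vacuum of a field with positive mass squared, and change the mass squared smoothly in time to $-m^2$. Its two-point function is a distribution, so $f\mapsto\pi_0(W(f))$ is strongly continuous.

We use the following parts of Theorem 3.6 of Verch \cite{Verch}, which holds for the Klein--Gordon equation with an arbitrary smooth real potential. The space $\cH_0$ is separable. For every double cone $O$, the algebra $\pi_0(\cA(O))''$ is a factor of type III. The representations of any two quasifree Hadamard states are quasi-equivalent on $\cA(O)$.

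Call a representation \emph{locally normal} if its restriction to each such $\cA(O)$ extends to a normal representation of $\pi_0(\cA(O))''$. Locally normal representations are regular. The Hadamard condition is Poincar\'e-invariant, so every $\pi_0\circ\alpha_g$ is locally normal.

\begin{theorem}\label{T2}
For every closed amenable subgroup $H\subset\cP$, there is an irreducible, locally normal representation of $\cA$ in which $H$ is implemented by a strongly continuous unitary representation. Consequently, a subgroup of $\cP$ is implemented in some regular irreducible representation if and only if it is elementary.
\end{theorem}

The second sentence follows from the first, from \eqref{three} and from Theorem \ref{T1}. To prove the first, we build a reducible covariant representation and then take a limit that removes its centre. For abelian groups acting on separable $C^*$-algebras, covariant irreducible representations and direct integrals along an orbit were studied by Kishimoto \cite{Kishimoto}. Our construction belongs to the same circle of ideas.

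\subsection{A representation that records the frame}

Given a smooth classical solution $u$, write $u(f)=\int uf$, and define
\[
\pi_u(W(f))=e^{iu(f)}\pi_0(W(f))\,.
\]
This representation is irreducible. On each double cone, $u$ agrees with some $u_k$. There, $\pi_u$ differs from $\pi_0$ by conjugation with $\pi_0(W(-k))$. Hence all the $\pi_u\circ\alpha_g$ are locally normal. On $\cK=L^2(H;\cH_0)$, define the standard covariant pair
\begin{equation}\label{ind}
(\rho(A)\xi)(g)=\pi_u(\alpha_{g^{-1}}A)\,\xi(g)\,,\qquad (U(g')\xi)(g)=\xi(g'^{-1}g)\,.
\end{equation}
The representation $U$ is strongly continuous, and $U(g)\rho(A)U(g)^*=\rho(\alpha_gA)$.

\begin{lemma}\label{record}
For every closed subgroup $H\subset\cP$, the solution $u$ can be chosen so that $\rho(\cA)'=L^\infty(H)$. Equivalently, $\rho(\cA)''$ contains all bounded operators that act fibrewise on $\cK$.
\end{lemma}

\begin{proof}
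Let $w$ be the solution with Cauchy data $(0,j)$ on $\Sigma=\{x^0=0\}$, where $j\geq0$ is smooth, compactly supported and has no Euclidean symmetry. Since $G\geq0$, we have $w\geq0$ after $\Sigma$ and $w\leq0$ before it. By finite propagation speed, the closures of $\{w>0\}$ and $\{w<0\}$ meet exactly in $\operatorname{supp}j$. A Poincar\'e transformation that fixes $w$ must therefore preserve $\Sigma$ and $j$, so it is the identity. The same conclusion holds for every translate of $w$.

Choose an orthonormal basis $(e_i)$ of $\cH_0$, and increasing compact sets $K_n$ whose interiors cover $H$. Choose a countable family of bounded real continuous functions separating the points of $H$, and list it as $(F_n)$ with each member repeated infinitely often. We construct $u=\sum_n\mu_nw_n$ inductively.

At stage $n$, let $w_n$ be a spatial translate of $w$ that vanishes on $\{|x|\leq n\}$. We also require it to vanish on $K_l^{-1}\operatorname{supp}f$, for every test function $f$ used at a stage $l<n$. The functions $g\mapsto\exp[iw_n(g^{-1}f)]$, as $f$ varies, span a self-adjoint unital algebra. They separate the points of $H$, because $w_n$ has trivial stabiliser. By the Stone--Weierstrass theorem, some finite sum
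\[
\sum_jz_j\exp[iw_n(g^{-1}f_j)]
\]
is within $1/n$ of $F_n$ on $K_n$. Taking its real part, we may assume that its terms are symmetric under $(z_j,f_j)\mapsto(\bar z_j,-f_j)$. Then $A_n=\sum_jz_jW(f_j/\mu_n)$ is self-adjoint. For $g\in K_n$, the later terms of $u$ do not contribute, and
\[
\pi_u(\alpha_{g^{-1}}A_n)=\sum_jz_j\,e^{iw_n(g^{-1}f_j)}\,\exp\Big[\frac{i}{\mu_n}\sum_{l<n}\mu_lw_l(g^{-1}f_j)\Big]\,\pi_0\big(W(g^{-1}f_j/\mu_n)\big)\,.
\]
As $\mu_n\to\infty$, the last two factors tend strongly to $1$, uniformly on $K_n$. Fix $\mu_n$ so that
\[
\big\|\big[\pi_u(\alpha_{g^{-1}}A_n)-F_n(g)\big]e_i\big\|\leq2/n\qquad(g\in K_n,\ i\leq n)\,.
\]
The series for $u$ is locally finite, so $u$ is a smooth solution.

Let $F$ belong to the separating family. Along the subsequence with $F_n=F$, we have $\rho(A_n)\xi\to F\xi$ for all $\xi$ in the dense span of the vectors $\chi(g)e_i$, with $\chi\in C_c(H)$. Let $B\in\rho(\cA)'$. For two such vectors, pass to the limit in
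\[
\langle\rho(A_n)\xi',B\xi\rangle=\langle\xi',B\rho(A_n)\xi\rangle\,.
\]
This shows that $B$ commutes with $F$. Hence $B$ commutes with $L^\infty(H)$, and acts fibrewise. For almost every $g$, its fibre commutes with $\pi_u(W(g^{-1}f))$ for a countable dense set of $f$. By continuity and irreducibility, this fibre is a scalar.
\end{proof}

For $H=\cP$, the pair \eqref{ind} is a fully Poincar\'e-covariant quantization. The factor hypothesis in Theorem \ref{T1} is therefore necessary. In this quantization the frame $g$ is a superselected classical variable, and Poincar\'e transformations permute the sectors.

\subsection{Removing the centre}

From now on $H$ is amenable, and $u$ is as in Lemma \ref{record}.

\begin{lemma}\label{embed}
Given a double cone $O$, a compact set $K\subset H$ and $\epsilon>0$, there is an isometry $J:\cK\to\cK$ such that:
\begin{itemize}
\item[(i)] $J\rho(A)=\rho(A)J$ for $A\in\cA(O)$;
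\item[(ii)] $\|JU(g)-U(g)J\|\leq\epsilon$ for $g\in K$;
\item[(iii)] for every bounded self-adjoint $T$ on $\cK$, there is a self-adjoint $\widetilde T\in\rho(\cA)''$ of the same norm with $\widetilde TJ=JT$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\chi$ as in \eqref{reiter}, and a double cone $O'$ containing $g^{-1}O$ for all $g\in\operatorname{supp}\chi$. On $\cA(O')$, the representation $\rho$ is a direct integral of normal representations of a factor with separable predual, so it is normal. All non-zero normal representations of a type III factor on separable Hilbert spaces are unitarily equivalent \cite[Sec.~V.3]{Takesaki}. Hence some unitary $S:\cK\to\cH_0$ satisfies $S\rho(A)=\pi_u(A)S$ for $A\in\cA(O')$. As in Fell's absorption principle, put
\[
(J\xi)(g)=\chi(g)\,S\,U(g)^{-1}\xi\,.
\]
This is an isometry. For $A\in\cA(O)$ and $g\in\operatorname{supp}\chi$,
\[
\pi_u(\alpha_{g^{-1}}A)\,SU(g)^{-1}=S\rho(\alpha_{g^{-1}}A)U(g)^{-1}=SU(g)^{-1}\rho(A)\,,
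\]
which proves (i). Next,
\[
\big[U(g')J\xi-JU(g')\xi\big](g)=\big[\chi(g'^{-1}g)-\chi(g)\big]\,SU(g^{-1}g')\xi\,,
\]
so (ii) follows from \eqref{reiter}. For (iii), let $\widetilde T$ act on the fibre over $g$ as $SU(g)^{-1}TU(g)S^*$, and apply Lemma \ref{record}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take copies $(\cK_n,\rho_n,U_n)$ of \eqref{ind}. We embed $\cK_n$ in $\cK_{n+1}$ by Lemma \ref{embed}, with the compact set $K_n$, with $\epsilon=2^{-n}$, and with a double cone $O_n$ chosen inductively. We regard the embeddings as inclusions.

Fix a dense sequence in each $\cK_l$. Let $\mathcal{D}_n\subset\cK_n$ consist of the first $n$ terms of each of the first $n$ sequences. Once the $n$-th embedding is chosen, apply (iii) and Kaplansky's density theorem to $T=|\zeta\rangle\langle\zeta|$, for each $\zeta\in\mathcal{D}_n$. This gives self-adjoint local elements $A_{n,\zeta}$, of norm at most $\|\zeta\|^2$, with
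\begin{equation}\label{rank}
\big\|\rho_{n+1}(A_{n,\zeta})\xi-\langle\zeta,\xi\rangle\zeta\big\|\leq1/n\qquad(\xi\in\mathcal{D}_n)\,.
\end{equation}
Choose $O_{n+1}$ to contain $O_n$, the ball $\{|x|\leq n\}$ and the localisation regions of these finitely many elements.

Let $\cH$ be the completion of $\bigcup_n\cK_n$. If $A\in\cA(O_n)$ and $l\geq n$, then $\rho_{l+1}(A)$ extends $\rho_l(A)$, by (i). These operators therefore define a representation $\pi$ of $\cA$ on $\cH$. On $\cA(O_n)$ it is a direct sum of subrepresentations of $\rho$, so it is locally normal.

By (ii), for $\xi\in\cK_n$ the vectors $U_l(g)\xi$ converge as $l\to\infty$, uniformly on compact subsets of $H$. The limits define isometries $U_\infty(g)$, strongly continuous in $g$. The group law and the relation $U_l(g)\rho_l(A)=\rho_l(\alpha_gA)U_l(g)$, for local $A$, survive these bounded strong limits. Thus $U_\infty$ is a unitary representation of $H$ that implements $\alpha$.

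Finally, $\pi(A_{n,\zeta})$ agrees with $\rho_{n+1}(A_{n,\zeta})$ on $\cK_{n+1}$. By \eqref{rank}, it converges strongly to $|\zeta\rangle\langle\zeta|$ as $n\to\infty$. The vectors $\zeta$ are dense in $\cH$, so $\pi$ is irreducible.
\end{proof}

\section{A small field selects a hyperplane}\label{small}

So far we have allowed the field to be arbitrarily large. When \eqref{tach} is used as an approximation, the field should instead be below some threshold $r$ along an initial hyperplane, say $\Sigma=\{x^0=0\}$. Fix a bump $f$ and any $r>0$. Let $f_x$ be the translate of $f$ by $x$, and put
\[
\Pi(k)=1_{[-r,r]}(\varphi(k))\,.
\]
The projections $\Pi(f_x)$ are local, well-defined substitutes for the projector $\mathcal{Q}$ of \cite{Gav}.

\begin{theorem}\label{T3}
Let $\pi$ be a regular representation of $\cA$.
\begin{itemize}
\item[(a)] Suppose that $\pi$ is a factor representation, and that some unit vector $\psi$ satisfies
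\[
\liminf_{x\in\Sigma,\ |x|\to\infty}\langle\psi,\Pi(f_x)\psi\rangle>\tfrac12\,.
\]
Then every implemented $g\in\cP$ maps $\Sigma$ onto itself.
\item[(b)] Suppose that the boosts along the $x^1$ axis are implemented by a strongly continuous unitary group. Then, whether or not $\pi$ is a factor representation, $\Pi(f_x)\to0$ strongly as $x\to\infty$ along that axis.
\end{itemize}
\end{theorem}

\begin{proof}
We use two facts. First, if the supports of two bumps $f',f''$ are timelike separated, with all proper times at least $\tau$, then \eqref{bessel} and Lemma \ref{unc} give
\begin{equation}\label{orth}
\|\Pi(f')\Pi(f'')\|^2\leq\frac{2r^2}{\pi c_0}\,e^{-m\tau/2}\,.
\end{equation}
Second, any projections $\Pi_1,\dots,\Pi_N$ satisfy
\begin{equation}\label{gram}
\Big\|\sum_j\Pi_j\Big\|\leq1+(N-1)\max_{i\neq j}\|\Pi_i\Pi_j\|\,,
\end{equation}
since the left-hand side is the norm of the operator matrix $(\Pi_i\Pi_j)$.

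(a) Let the lower limit exceed $\frac12+\delta$, with $\delta>0$. For large $x\in\Sigma$, the projection $\Pi(f_x)$ commutes with any given Weyl operator. Its weak limit points are thus central, hence scalar. The lower limit is consequently the same for all unit vectors, including $U_g^*\psi$. So, for each implemented $g$ and all sufficiently large $x,y\in\Sigma$, both $\Pi(f_y)$ and $\Pi(gf_x)$ have expectation above $\frac12+\delta$ in $\psi$. By \eqref{gram},
\begin{equation}\label{overlap}
\|\Pi(f_y)\Pi(gf_x)\|>2\delta\,.
\end{equation}
The constant $\delta$ does not depend on $g$.

Take $y$ to be the projection of $gx$ onto $\Sigma$, which tends to infinity with $x$. If the Lorentz part of $g$ is not a rotation, we can let $x\to\infty$ with $(gx)^0\to+\infty$. Then \eqref{orth} contradicts \eqref{overlap}. If it is a rotation and $a^0\neq0$, replace $g$ by $g^N$, with $N\in\mathbb{Z}$ and $Na^0$ large and positive. The rotated copies of $f$ are supported in a fixed ball, so we reach the same contradiction. Hence $g\Sigma=\Sigma$.

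(b) Let $U(\eta)$ implement the boost of rapidity $\eta$. Fix $N$ and $\epsilon>0$, and put $\eta_j=j\epsilon/N$ for $1\leq j\leq N$. Set $x=(0,L,0,0)$ and $\Pi_j=U(\eta_j)\Pi(f_x)U(\eta_j)^*$. The boosted images of $x$ are mutually timelike, at proper times $2|L|\sinh(|\eta_i-\eta_j|/2)$. The corresponding bumps stay within a bounded distance of these points. By \eqref{orth} and \eqref{gram}, every unit vector $\psi$ satisfies $\min_j\|\Pi_j\psi\|^2\leq1/N+o(1)$ as $|L|\to\infty$. Since
\[
\|\Pi(f_x)\psi\|\leq\|\Pi_j\psi\|+\|U(\eta_j)^*\psi-\psi\|\,,
\]
we obtain
\[
\limsup_{|L|\to\infty}\|\Pi(f_x)\psi\|\leq N^{-1/2}+\sup_{0\leq\eta\leq\epsilon}\|U(\eta)^*\psi-\psi\|\,.
\]
Now let $N\to\infty$ and $\epsilon\to0$.
\end{proof}

Part (a) is sharp. The deformed vacuum of section \ref{converse} is invariant under the Euclidean motions of $\Sigma$, and it satisfies the hypothesis for large $r$. Its implemented group is therefore exactly the group of those motions.

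\section{Conclusions}

A canonically quantized tachyon field, on a Hilbert space of positive metric, is never Lorentz-invariant within a superselection sector. The cause is the combination of two facts: the commutator grows exponentially with proper time, and the Lorentz group is not amenable. Theorems \ref{T1} and \ref{T2} show that this obstruction is the only one, since every elementary subgroup is implemented in some irreducible representation.

Ref.~\cite{Gav} traced the loss of symmetry to the limited validity of the linear approximation. The loss persists even when \eqref{tach} is taken as exact and the field may be arbitrarily large. Requiring a small field reduces the symmetry further, to the Euclidean group of one hyperplane. Full covariance can be recovered by putting many sectors together, as in \eqref{ind}. By Theorem \ref{T3}(b), however, the field in every state of such a theory exceeds any threshold, with probability tending to one, at spatial infinity.

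These results concern the linear field with its canonical commutator. They do not apply to indefinite-metric theories, or to theories that discard the growing modes, and they place no restriction on the non-linear theory. Local predictions are also unaffected, because the local algebras and the Hadamard condition are Poincar\'e-covariant.

\end{document}
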